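\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\bga}{\boldsymbol{\gamma}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cCFL}{\mathcal{CFL}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}
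\title[From Khovanov homology to unoriented link Floer homology]{A short construction of spectral sequences from Khovanov homology to unoriented link Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nahm constructed spectral sequences, over the field with two elements, from three versions of Khovanov homology to the corresponding versions of unoriented link Floer homology. We give a short proof of this theorem. By attaching a rank two matrix factorization to each crossing, we lift Manolescu's unoriented skein exact triangle to the full link Floer complex. The resulting cube commutes without any correction, and exactness determines its edge maps. For knots, the same cube gives a spectral sequence from $U(2)$-equivariant Khovanov homology to the homology of the full knot Floer complex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

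We give a short proof of the following theorem of Nahm \cite{Nah25b}, which establishes a conjecture of Rasmussen \cite{Ras05} with coefficients in $\F=\Z/2$.

\begin{thm}\label{thm:knot}
For every knot $K\subset S^3$, with mirror $m(K)$, there is a spectral sequence $\widetilde{Kh}(m(K))\Rightarrow\widehat{HFK}(K)$ over $\F$.
\end{thm}

The statement with rational coefficients is due to Dowlin \cite{Dow24}. Nahm derives Theorem \ref{thm:knot} from a theorem about links, which concerns his variant $HFL'$ of the unoriented link Floer homology of Ozsv\'ath, Stipsicz, and Szab\'o \cite{OSS17}. It comes in a reduced hat, an unreduced hat, and a minus version (Definition \ref{def:versions}), and for knots the first of these is $\widehat{HFK}$.

\begin{thm}[{\cite[Theorem 1.2]{Nah25b}}]\label{thm:main}
For every link $L\subset S^3$ with a distinguished point, there are spectral sequences
\[
\widetilde{Kh}(m(L))\Rightarrow\widetilde{HFL'}(L),\quad
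\widehat{Kh}(m(L))\Rightarrow\widehat{HFL'}(L),\quad
Kh^-(m(L))\Rightarrow HFL'{}^-(L).
\]
\end{thm}

We obtain all three by specializing a single spectral sequence. Let $CKh^H$ be the Khovanov complex of the Frobenius algebra $\F[H,U,X]/(X^2+HX+U)$. Let $CFL^H(L)$ be the full link Floer complex, with variables $W_j,Z_j$ on the $j$th component, modulo the relations saying that all the sums $W_j+Z_j$ have a common value $H$. For a knot there is no relation.

\begin{thm}\label{thm:equiv}
Let $D$ be a connected diagram of $L$ with at least one crossing. There is a spectral sequence that converges to the homology of $CFL^H(L)$ and has the following properties.
\begin{enumerate}
\item Its $E_1$ page is the complex $CKh^H(m(D))$.
\item It is linear over $\F[H,U]$ and over the basepoint actions of all the edges of $D$.
\item The relative gradings $q/2-h$ and $q/2$ modulo $2$ descend to the relative $\delta$-grading and the relative Alexander $\Z/2$-grading. For $k\ge1$, the differential $d_k$ has $(q,h)$ bidegree $(2k-2,k)$, and it vanishes if $k$ is even.
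\end{enumerate}
\end{thm}

The spectral sequences of Theorem \ref{thm:main} inherit these three properties. For the reduced version, the second one is left open in \cite[Subsection 11.4]{Nah25b}. Another specialization involves the reduced Bar-Natan homology $\widetilde{BN}$ \cite{BN05}; compare the instanton spectral sequence of Kronheimer and Mrowka \cite{KM21}.

\begin{cor}\label{cor:BN}
For every knot $K\subset S^3$, there is a spectral sequence $\widetilde{BN}(m(K))\Rightarrow HFK^-(K)$ of $\F[H]$-modules.
\end{cor}

Nahm keeps exactly two basepoints on each component of each resolution. This requires a new exact triangle \cite{Nah25a}, maps that move the basepoints, corrections to the band maps, and a case analysis showing that the corrected maps commute. We instead keep the same four basepoints around each crossing throughout. The Floer differential then does not square to zero: a tangle that pairs the four variables as $\{x,x'\},\{x'',x'''\}$ contributes $xx'+x''x'''$ to its square. The point of this paper is that
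\begin{equation}\label{eq:key}
xx'+x''x'''+(t+x+x')(t+x''+x''')=t^2+\sigma_1t+\sigma_2,
\end{equation}
where $\sigma_k$ is the $k$th elementary symmetric function of the four variables. The right hand side does not depend on the pairing. So once we tensor each tangle with the rank two factorization of the last product on the left, the three tangles of a skein triple have the same curvature. They then form an exact triangle whose maps are given by a single two-term formula. A suitable choice of $t$ and of the coefficient ring cancels the curvature globally, and also cancels the effect of the extra basepoints.

Several ingredients come from earlier work. When all the variables are set to zero, our triangle becomes two copies of Manolescu's \cite{Man07}, and our polygon counts are essentially his. The method of iteration is that of Ozsv\'ath and Szab\'o \cite{OS05}. Baldwin and Levine \cite{BL12} iterated Manolescu's triangle, using gradings to control the higher products as we do, and found that the $E_2$ page is not a link invariant. Baldwin, Levine, and Sarkar \cite{BLS17} proposed to account for the extra basepoints by a Koszul complex on the Khovanov side. Curved complexes for four-ended tangles appear in the work of Zibrowius \cite{Zib20}. Combining knot Floer complexes with matrix factorizations in the style of Khovanov and Rozansky \cite{KR08} is an idea of Dowlin \cite{Dow18,Dow24}. Finally, the idea of reading off the planar band maps from exactness is taken from \cite[Section 5]{Nah25a}.

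We use no result of \cite{Nah25a,Nah25b,Dow24}. Besides standard local polygon counts, our inputs are the facts (F1)--(F5) of Section \ref{sec:floer}.

\subsection{Organization}
Sections \ref{sec:floer} and \ref{sec:kh} contain the definitions. In Section \ref{sec:setup} we describe the Heegaard diagram and the coefficient ring. The vertices of the cube are computed in Section \ref{sec:vertices}, and its edges are defined in Section \ref{sec:band}. In Section \ref{sec:iterate} we prove the theorems, assuming that the triangle is exact. Exactness is proved in Section \ref{sec:exact}.

\subsection{Future directions}
We only consider links in $S^3$, whereas \cite{Nah25b} also builds cubes of resolutions in other three-manifolds. We have not compared the higher pages of our spectral sequences with Nahm's, and we have not tried to introduce signs.

\subsection{Conventions and notations}
Modules are graded by $\Z\times\Z/2$, and we call the two coordinates the \emph{degree} and the \emph{parity}. The variable of a basepoint has grading $(-1,1)$, and differentials have grading $(-1,0)$. Isomorphisms and quasi-isomorphisms are homogeneous, but may shift the grading.

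The $\alpha$-handlebody lies above the page, and the Heegaard surface is oriented as its boundary. With the conventions of \cite{OS04}, the sides of a holomorphic polygon therefore appear counterclockwise on the page.

\section{Unoriented link Floer homology}\label{sec:floer}

\subsection{Curved complexes}
A \emph{curved complex} with \emph{curvature} $\omega$ over a polynomial ring is a free module with an endomorphism $\partial$ such that $\partial^2=\omega\cdot\Id$. Homotopy equivalences between curved complexes of the same curvature are defined as usual, and curvatures add under tensor product. For linear forms $a,b$, let $\langle a,b\rangle$ be the curved complex with basis $\xi_0,\xi_1$, in gradings $(0,0)$ and $(0,1)$, and
\[
\partial\xi_0=a\,\xi_1,\qquad\partial\xi_1=b\,\xi_0.
\]
Its curvature is $ab$.

\subsection{Link Floer complexes}
A \emph{pointed link} is a link in $S^3$ with a positive even number of basepoints on each component. Let $R$ be the polynomial ring over $\F$ with a variable $x_p$ for each basepoint $p$. An admissible Heegaard diagram for the pointed link gives a curved complex $CF$ over $R$, in which a holomorphic bigon in the class $\phi$ has weight $\prod_px_p^{n_p(\phi)}$ \cite{OS08,Zem19}. Write $\mu(\phi)$ for the Maslov index and $P(\phi)=\sum_pn_p(\phi)$. The relative grading is
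\[
\gr(\mathbf x)-\gr(\mathbf x')=\bigl(\mu(\phi)-P(\phi),\ P(\phi)\bigr),\qquad\phi\in\pi_2(\mathbf x,\mathbf x').
\]
The degree is the $\delta$-grading, and the parity is the Alexander $\Z/2$-grading.

\begin{defn}\label{def:versions}
Let $L$ have $\ell$ components, with the distinguished point on the first. Put two basepoints, with variables $W_j,Z_j$, on the $j$th component. Then $CF$ is a chain complex, denoted $\cCFL(L)$. Let
\[
\cR_\ell=\F[H,W_1,Z_1,\dots,W_\ell,Z_\ell]/(W_j+Z_j+H)_{j},\qquad CFL^H(L)=\cCFL(L)\otimes\cR_\ell.
\]
Note that $\cR_\ell$ is a polynomial ring in $\ell+1$ variables. Modulo $H$ we have $W_j=Z_j$, and this variable is called $U_j^{1/2}$. The three versions of unoriented link Floer homology \cite{Nah25a} are the homologies of
\[
CFL'{}^-=CFL^H/H,\qquad\widehat{CFL'}=CFL'{}^-/U_1,\qquad\widetilde{CFL'}=CFL'{}^-/U_1^{1/2}.
\]
\end{defn}

\subsection{Heegaard diagrams on the sphere}
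Fix $2r\ge4$ basepoints and an area form on $S^2$. An \emph{attaching curve} $\bga$ is a set of $r-1$ disjoint circles that cut $S^2$ into $r$ \emph{regions}, each of which contains exactly two basepoints and has area $2$. Put
\[
\omega(\bga)=\sum x_px_q,
\]
summed over the pairs $\{p,q\}$ that share a region. Two transverse attaching curves form a Heegaard diagram for a pointed link in $S^3$.

\begin{lem}\label{lem:index}
Let $\bga_0,\dots,\bga_d$ be attaching curves in general position. Any choice of corners is joined by a class of polygons $\phi$. The numbers $\mu(\phi)-P(\phi)$ and $P(\phi)\bmod2$ depend only on the corners. Only finitely many classes with given corners and given index have nonnegative domain.
\end{lem}

\begin{proof}
A class exists because $H_1(S^2)=0$. Each circle of $\bga_i$ bounds a union of regions of $\bga_i$, so two domains with the same corners differ by an integer combination of regions of the $\bga_i$. Adding a region increases each of $\mu$, $P$, and the area by $2$.
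\end{proof}

In particular these diagrams are admissible. Counting holomorphic polygons with $\mu(\phi)=2-d$, weighted as above, defines $R$-linear maps
\[
\mu_d:CF(\bga_0,\bga_1)\otimes\dots\otimes CF(\bga_{d-1},\bga_d)\to CF(\bga_0,\bga_d).
\]

\subsection{Standard facts}
We will use the following results.

\begin{enumerate}
\item[(F1)] On $CF(\bga_0,\bga_1)$ we have $\mu_1^2=\omega(\bga_0)+\omega(\bga_1)$ \cite[Theorem 5.5]{OS08}, \cite[Lemma 2.1]{Zem17}. The $A_\infty$-relations with two or more inputs hold as usual \cite[Section 8]{OS04}, \cite[Section 4]{OS05}. Boundary degenerations do not affect them: such a degeneration has index at least $2$, so it occurs in an end of a one-dimensional moduli space only when it is attached to a constant bigon.

\item[(F2)] The graded homotopy type of the curved complex $CF$ over $R$ depends only on the pointed link. If $\bga'$ is a small Hamiltonian translate of $\bga$ and $\Theta^+\in CF(\bga,\bga')$ is the generator of top degree, then $\mu_2(-,\Theta^+)$ is a homotopy equivalence \cite[Section 3]{Zem19}.

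\item[(F3)] Let $p,q,p',q'$ be four consecutive basepoints on a component, and let $CF_0$ be the complex of the pointed link with $q$ and $p'$ deleted, with scalars extended to $R$. Then $CF\simeq CF_0\otimes\langle x_p+x_{p'},\,x_q+x_{q'}\rangle$. This is the quasi-stabilization formula \cite[Proposition 5.3]{Zem17}, \cite[Proposition 4.3]{Zem19}.

\item[(F4)] If $L$ is the $\ell$-component unlink, the two basepoints of each component can be placed next to each other. So $\cCFL(L)$ is obtained from the $\ell$-pointed complex $CF^-(S^3)$ by substituting $U_j=W_jZ_j$. The homology of the latter is $\F[U_1,\dots,U_\ell]/(U_i+U_j)_{i,j}$ \cite[Section 4]{OS08}.

\item[(F5)] Let $F_i:C_i\to C_{i+1}$, $i\in\Z$, be chain maps, and let $G_i$ be a null-homotopy of $F_{i+1}F_i$. If every $F_{i+2}G_i+G_{i+1}F_i$ is a quasi-isomorphism, then so is $(G_0,F_1):\operatorname{Cone}(F_0)\to C_2$ \cite[Lemma 4.2]{OS05}.
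\end{enumerate}

\section{Khovanov homology}\label{sec:kh}

We use the theory $\mathcal F_5$ of \cite{Kho06}, reduced modulo $2$. To a complete resolution with $k$ circles it assigns
\[
\cA_k=\F[H,U,X_1,\dots,X_k]/(X_j^2+HX_j+U)_j,
\]
which is free of rank $2^k$ over $\F[H,U]$. The elements $H$ and $X_j$ have quantum degree $-2$. The \emph{basepoint action} $X_e$ of an edge $e$ of the diagram is multiplication by the variable of the circle through $e$. Thus $\cA_k$ is a cyclic module over $\F[H,\{X_e\}]$. The edge maps are the module maps
\begin{equation}\label{eq:kh}
1\mapsto1\ \text{ for a merge},\qquad1\mapsto X_i+X_j+H\ \text{ for a split into the circles $i$ and $j$}.
\end{equation}
This defines $CKh^H$. If $X_*$ is the action of the edge containing the distinguished point, then
\[
CKh^-=CKh^H/H,\qquad\widehat{CKh}=CKh^-/X_*^2,\qquad\widetilde{CKh}=CKh^-/X_*,
\]
and $CKh^H/X_*$ is the reduced Bar-Natan complex.

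\section{The setup and the Heegaard diagram}\label{sec:setup}

Fix a connected diagram $D\subset S^2$ of $L$ with crossings $c=1,\dots,n$, where $n\ge1$. It has $2n$ edges.

\subsection{The Heegaard diagram}
Choose a small disk $\Delta_c$ around each crossing, and put a basepoint on each of the four half-edges in it. Name them $p_0,p_\infty,p_1,p_2$ in counterclockwise order, with $p_0$ and $p_1$ on the overstrand. When $c$ is understood, their variables are written $x_0,x_\infty,x_1,x_2$. The indices $0,1,2$ are read modulo $3$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3]
\fill[gray!25,even odd rule] (30:.6) circle (1) (150:.6) circle (1) (270:.6) circle (1);
\draw (30:.6) circle (1) (150:.6) circle (1) (270:.6) circle (1);
\node at (30:1.85) {$\gamma_0$};
\node at (150:1.85) {$\gamma_1$};
\node at (1.05,-1.3) {$\gamma_2$};
\fill (210:.75) circle (.035) node[above] {\scriptsize$p_0$};
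\fill (330:.75) circle (.035) node[above] {\scriptsize$p_1$};
\fill (90:.6) circle (.035) node[above] {\scriptsize$p_2$};
\fill (270:1.9) circle (.035) node[right] {\scriptsize$p_\infty$};
\node at (0,1.36) {\scriptsize$y_1$};
\node at (0,-.78) {\scriptsize$y_0$};
\begin{scope}[shift={(3,0)}]
\draw[thick] (0:.55) to[out=180,in=270] (90:.55) (180:.55) to[out=0,in=90] (270:.55);
\node at (0,-1.2) {$T_0$};
\end{scope}
\begin{scope}[shift={(4.6,0)}]
\draw[thick] (180:.55) to[out=0,in=270] (90:.55) (0:.55) to[out=180,in=90] (270:.55);
\node at (0,-1.2) {$T_1$};
\end{scope}
\begin{scope}[shift={(6.5,0)}]
\draw[thick] (180:.55)--(0:.55) (90:.55)--(90:.1) (270:.1)--(270:.55);
\node at (180:.75) {\scriptsize$p_0$};
\node at (0:.75) {\scriptsize$p_1$};
\node at (90:.72) {\scriptsize$p_2$};
\node at (270:.72) {\scriptsize$p_\infty$};
\node at (0,-1.2) {$T_2$};
\end{scope}
\end{tikzpicture}
\caption{The circles in $\Delta_c$ and their tangles. The empty triangles are shaded.}\label{fig:venn}
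\end{figure}

In $\Delta_c$, draw three circles $\gamma_0,\gamma_1,\gamma_2$ forming a Venn diagram, such that $\gamma_i$ encloses $p_{i+1}$ and $p_{i+2}$ (Figure \ref{fig:venn}). Four of the eight complementary pieces contain a basepoint. We call the other four the \emph{empty triangles}. Their sides lie on $\gamma_0,\gamma_1,\gamma_2$ in counterclockwise order. Any two of the circles meet in an inner point $y_0$, which is a vertex of the central triangle, and an outer point $y_1$. Three points $y_a,y_b,y_{b'}$, one for each pair of circles, are the vertices of an empty triangle exactly when $a+b+b'$ is even.

The circle $\gamma_i$ determines a tangle $T_i$ below the page, which joins $p_{i+1}$ to $p_{i+2}$ inside $\gamma_i$ and $p_i$ to $p_\infty$ outside it. Here $T_2$ is the crossing of $D$, while $T_0$ and $T_1$ are the $0$- and $1$-smoothings of the mirror crossing. For $v\in\{0,1,2\}^n$, let $L_v$ be the pointed link with $T_{v(c)}$ at each crossing $c$. We order $\{0,1,2\}^n$ coordinatewise and put $|v|=\sum_cv(c)$.

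Choose an area form of total area $4n$ for which every $\gamma_i$ encloses area $2$ and $\Delta_1,\dots,\Delta_{n-1}$ have area $4$. The attaching curves are the following, in general position.
\begin{itemize}
\item For all but one edge, take a thin disk around the part of the edge between its two basepoints. Enlarge these disks by an isotopy fixing the basepoints, keeping them disjoint, until each has area $2$. Their boundaries form $\bal$.
\item The attaching curve $\bbe_v$ consists of small Hamiltonian translates of $\partial\Delta_1,\dots,\partial\Delta_{n-1}$ and of the circles $\gamma_{v(c)}\subset\Delta_c$. Any two translates of the same circle meet in two points $\theta^\pm$, away from the vertices of the Venn diagrams, and they cobound two thin bigons from $\theta^+$ to $\theta^-$.
\end{itemize}
Then $(\bal,\bbe_v)$ represents $L_v$.

\subsection{Standard generators}
Let $u<v$. Each circle of $\bbe_u$ meets exactly one circle of $\bbe_v$, either in $\theta^\pm$ or in $y_0,y_1$. For $a\in(\Z/2)^n$ supported on the crossings where $u$ and $v$ differ, the \emph{standard generator} $\by_a\in CF(\bbe_u,\bbe_v)$ consists of $y_{a(c)}$ at each such crossing and $\theta^+$ everywhere else. A thin bigon has $(\mu,P)=(1,0)$. The \emph{lens} enclosed by two circles of a Venn diagram has corners $y_0,y_1$ and $(\mu,P)=(1,1)$. We may therefore normalize the grading so that
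\[
\gr(\by_a)=\Bigl(0,\sum_ca(c)\Bigr),
\]
and then every other generator has negative degree.

Consider a polygon with sides on the $\bbe_v$ that misses every $p_\infty$. Its domain is supported in $2n-1$ disjoint \emph{clusters}: a thin annulus around each of $\partial\Delta_1,\dots,\partial\Delta_{n-1}$, and a neighborhood of the three disks of each Venn diagram. Each $\bbe_v$ has one circle in each cluster. As in \cite[Section 4]{OS05}, such holomorphic polygons are therefore counted as tuples of holomorphic polygons, one in each cluster, with the same source.

\begin{lem}\label{lem:triangles}
For $u<v<w$, the standard generators satisfy $\mu_2(\by_a,\by_b)=\by_{a+b}$.
\end{lem}

\begin{proof}
We first count the triangles with $P=0$, one cluster at a time. If the three circles are translates of each other, we get the usual product $\theta^+\cdot\theta^+=\theta^+$.

Suppose that exactly two are translates. They are consecutive. Each of the four pieces cut out by two circles of the Venn diagram contains a basepoint, so the domain lies in the thin bigons. For each $y_a$ there is one triangle, namely the part of a thin bigon between $\theta^+$ and $y_a$. It takes $y_a$ to its nearby copy.

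Finally, suppose that the circles are $\gamma_0,\gamma_1,\gamma_2$. At each vertex, two opposite quadrants have multiplicity zero. So the multiplicities of the two empty triangles there add up to $1$ if the vertex is a corner, and to $0$ otherwise. A nonnegative domain with three corners is therefore a single empty triangle, and we get $y_a\cdot y_b=y_{a+b}$.

The triangles just found have $\mu=P=0$ and standard corners. By Lemma \ref{lem:index}, $\mu_2$ thus preserves the grading. A triangle with standard inputs and $P>0$ would have an output of positive degree, so none contributes.
\end{proof}

\subsection{Gradings}

\begin{lem}\label{lem:gradings}
The modules $CF(\bal,\bbe_v)$ can be graded so that $\mu_d$ has grading $(d-2,0)$ along every increasing sequence of the $\bbe_v$, with or without $\bal$ in front.
\end{lem}

\begin{proof}
By Lemma \ref{lem:index} and the additivity of $\mu$ and $P$, it suffices to arrange, for one class of triangles on each triple, that the gradings of the inputs minus the grading of the output equal $(\mu-P,P)$. We have just done this for $(\bbe_u,\bbe_v,\bbe_w)$. Let $\mathbf0=(0,\dots,0)$. Fix a grading on $CF(\bal,\bbe_{\mathbf0})$, and grade $CF(\bal,\bbe_v)$ so that the condition holds for $(\bal,\bbe_{\mathbf0},\bbe_v)$. Cutting a quadrilateral on $(\bal,\bbe_{\mathbf0},\bbe_u,\bbe_v)$ along each of its diagonals shows that it also holds for $(\bal,\bbe_u,\bbe_v)$.
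\end{proof}

\subsection{The coefficient ring}
Orient $L$. For an edge $e$, write $z_e$ and $w_e$ for the variables of the basepoints at its tail and at its head. At a crossing $c$, name the incoming edges $1,2$ and the outgoing edges $3,4$. The four variables in $\Delta_c$ are then $w_1,w_2,z_3,z_4$. Put
\[
t_c=w_3+z_3,\qquad\rho_c=w_1+w_2+w_3+w_4,\qquad S=R/(\rho_1,\dots,\rho_n).
\]
The $\rho_c$ are the relations of Rasmussen's edge ring \cite{Ras15}. They are the rows of the incidence matrix of a connected graph, so they have rank $n-1$. Hence $S$ is a polynomial ring in $3n+1$ variables. Define curved complexes over $S$ by
\[
K^c_i=\langle t_c+x_i+x_\infty,\ t_c+x_{i+1}+x_{i+2}\rangle,\qquad K_v=\bigotimes_cK^c_{v(c)}.
\]

\begin{lem}\label{lem:curvature}
The curvature of $K_v$ equals $\omega(\bal)+\omega(\bbe_v)$ in $S$.
\end{lem}

\begin{proof}
By \eqref{eq:key}, the sum of $\omega(\bbe_v)$ and the curvature of $K_v$ is $\sum_c\Omega_c$, where $\Omega_c$ can be computed from any pairing of the four variables at $c$. Use the pairing $\{w_1,z_3\},\{w_2,z_4\}$. Since $w_1+w_3=w_2+w_4$, we get
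\begin{align*}
\Omega_c&=w_1z_3+w_2z_4+(w_1+w_3)(w_2+w_3+z_3+z_4)\\
&=w_3z_3+w_4z_4+w_1w_2+w_3w_4.
\end{align*}
Every edge is outgoing exactly once, so the first two terms sum over $c$ to $\sum_ew_ez_e=\omega(\bal)$. Every edge is incoming exactly once, so
\[
\sum_cw_1w_2=\sigma_2\bigl((w_e)_e\bigr)+\sigma_2\bigl((w_1+w_2)_c\bigr).
\]
The same formula holds with $3,4$ in place of $1,2$, and $w_1+w_2=w_3+w_4$ at every crossing. Thus the remaining terms cancel.
\end{proof}

\subsection{The \texorpdfstring{$A_\infty$}{A-infinity}-category}
From now on, we extend scalars from $R$ to $S$. Our objects are the pairs $B_v=(\bbe_v,K_v)$, preceded by the pair $(\bal,S)$. For an increasing pair of objects, put
\[
\Hom\bigl((\bga,K),(\bga',K')\bigr)=CF(\bga,\bga')\otimes\Hom_S(K,K'),
\]
with operations
\begin{align*}
\mu_1(\mathbf x\otimes g)&=\mu_1(\mathbf x)\otimes g+\mathbf x\otimes(\partial g+g\partial),\\
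\mu_d(\mathbf x_1\otimes g_1,\dots,\mathbf x_d\otimes g_d)&=\mu_d(\mathbf x_1,\dots,\mathbf x_d)\otimes g_d\cdots g_1\qquad(d\ge2).
\end{align*}
By (F1) and Lemma \ref{lem:curvature}, we now have $\mu_1^2=0$. The other $A_\infty$-relations follow from (F1) and the Leibniz rule. In particular,
\[
C_v=CF(\bal,\bbe_v)\otimes K_v
\]
is a chain complex of free $S$-modules.

\section{The vertex complexes}\label{sec:vertices}

Let $L_v$ have $\ell$ components. Define $\pi_v:R\to\cR_\ell$ by sending the variables along the $j$th component alternately to $W_j$ and $Z_j$.

\begin{prop}\label{prop:vertex}
For every $v\in\{0,1,2\}^n$, the map $\pi_v$ factors through $S$, and there is an $S$-linear quasi-isomorphism $C_v\to CFL^H(L_v)$.
\end{prop}

We need a piece of linear algebra, closely related to Kn\"orrer periodicity \cite{Kno87}.

\begin{lem}\label{lem:koszul}
Let $a_1,b_1,\dots,a_N,b_N\in S$ be linear forms with $\sum a_kb_k=0$. Suppose that their span has dimension $N$, with basis $s_1,\dots,s_N$. Then $\bigotimes_k\langle a_k,b_k\rangle\cong\bigotimes_k\langle s_k,0\rangle$.
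\end{lem}

\begin{proof}
The differential on the left is $\partial=\sum(a_k\eta_k+b_k\eta_k^*)$, where $\eta_k:\xi_0\mapsto\xi_1$ and $\eta_k^*:\xi_1\mapsto\xi_0$ act on the $k$th factor of $(\F^2)^{\otimes N}$. On the span $V$ of these $2N$ operators, the commutator is scalar valued and is a nondegenerate bilinear form. Rewrite $\partial=\sum s_kE_k$. The $E_k\in V$ are linearly independent, and $\partial^2=0$ says that they commute and square to zero.

Choose $E_k'\in V$ with $[E_k',E_l]=\delta_{kl}$. Taking commutators successively with $E_1',\dots,E_N'$ turns $E_1\cdots E_N$ into the identity. So $E_1\cdots E_N\xi\ne0$ for some standard basis vector $\xi$. For $T\subset\{1,\dots,N\}$, put $E_T=\prod_{k\in T}E_k$. The $2^N$ vectors $E_T\xi$ are linearly independent: given a relation, take a minimal $T$ that occurs in it and apply the $E_k$ with $k\notin T$. They therefore form a homogeneous basis, in which $\partial$ is the differential on the right.
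\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vertex}]
Under $\pi_v$, the variables of two consecutive basepoints add up to $H$. Hence $\pi_v(t_c)=H$, and $\pi_v$ kills both entries of $K^c_{v(c)}$. It also kills
\[
\rho_c=(w_1+w_2+z_3+z_4)+(w_3+z_3)+(w_4+z_4),
\]
so it factors through $S$.

Apply (F3) $2n-\ell$ times, leaving two basepoints on each component. Together with the $n$ factors of $K_v$, this gives
\[
C_v\simeq\bigl(\cCFL(L_v)\otimes S\bigr)\otimes_S\bigotimes_{k=1}^N\langle a_k,b_k\rangle,\qquad N=3n-\ell,
\]
and $\sum a_kb_k=0$ by Lemma \ref{lem:curvature}. Let $I\subset S$ be the ideal generated by the $a_k$ and $b_k$. The forms coming from (F3) say exactly that the variables along the $j$th component take two alternating values $W_j,Z_j$. The forms coming from $K_v$ then say that $W_j+Z_j=t_c$ whenever that component passes through $\Delta_c$. Since $D$ is connected, all the sums $W_j+Z_j$ agree in $S/I$. Therefore $\pi_v$ induces an isomorphism $S/I\cong\cR_\ell$.

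It follows that the $a_k,b_k$ span a space of dimension $(3n+1)-(\ell+1)=N$. By Lemma \ref{lem:koszul}, we may replace the last factor by $\bigotimes_k\langle s_k,0\rangle$, where $s_1,\dots,s_N$ are independent linear forms generating $I$. If $s$ acts injectively on a complex $M$, then the projection $M\otimes\langle s,0\rangle\to M/sM$ is a quasi-isomorphism. Applying this $N$ times, we arrive at $\cCFL(L_v)\otimes S/I=CFL^H(L_v)$.
\end{proof}

\section{Band maps}\label{sec:band}

Let $u<v$ be \emph{consecutive}, meaning that $|v|=|u|+1$. Let $c$ be the crossing where they differ, and let $i=u(c)$. We write $\by_0,\by_1$ for the two standard generators of $CF(\bbe_u,\bbe_v)$. All the $K_v$ have the same underlying module. Let $J_c$ be its involution that exchanges $\xi_0$ and $\xi_1$ in the factor belonging to $c$.

\begin{defn}
The \emph{band map} is $f_{uv}=\by_0\otimes\Id+\by_1\otimes J_c\in\Hom(B_u,B_v)$. It has grading $(0,0)$.
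\end{defn}

\begin{lem}\label{lem:cycle}
The band map is a cycle.
\end{lem}

\begin{proof}
Put $\lambda=x_{i+2}+x_\infty$ and $\lambda'=x_i+x_{i+1}$. We first show, over $R$, that
\begin{equation}\label{eq:dy}
\mu_1\by_0=\lambda\by_1,\qquad\mu_1\by_1=\lambda'\by_0.
\end{equation}
An index one bigon out of a standard generator has $P\le1$, for degree reasons. Those with $P=0$ are the thin bigons, which cancel in pairs. Those with $P=1$ end at the standard generator of the other parity. So \eqref{eq:dy} holds with some two linear forms as coefficients, and by (F1) their product is $\omega(\bbe_u)+\omega(\bbe_v)=\lambda\lambda'$. By unique factorization, it remains to decide which is which. The only bigon whose weight is $x_{i+2}$ is the lens of $\gamma_i$ and $\gamma_{i+1}$. It covers the same quadrant at $y_0$ as the central triangle, so $y_0$ is its input. This proves \eqref{eq:dy}.

Let $\partial_u,\partial_v$ be the differentials of $K_u,K_v$. Corresponding entries of $K_i^c$ and $K_{i+1}^c$ add up to $\lambda'$, and opposite entries add up to $\lambda$. In other words,
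\[
\partial_v+\partial_u=\lambda'J_c,\qquad\partial_vJ_c+J_c\partial_u=\lambda\Id.
\]
So the four terms of $\mu_1(f_{uv})$ cancel in pairs.
\end{proof}

\begin{prop}\label{prop:MC}
For all $u<w$, we have $\sum\mu_k(f_{v_0v_1},\dots,f_{v_{k-1}v_k})=0$, where the sum is over all sequences $u=v_0<\dots<v_k=w$ of consecutive vertices.
\end{prop}

\begin{proof}
The case $k=1$ is Lemma \ref{lem:cycle}. For $k\ge3$, each term has degree $k-2>0$ by Lemma \ref{lem:gradings}, and so it vanishes. For $k=2$ we use Lemma \ref{lem:triangles}. If $u$ and $w$ differ at two crossings $c,c'$, there are two terms, and both equal $\sum_a\by_a\otimes J_c^{a(c)}J_{c'}^{a(c')}$. If they differ at one crossing $c$, the only term is
\[
\sum_{a,b\in\Z/2}\by_{a+b}\otimes J_c^{a+b}=0.\qedhere
\]
\end{proof}

\section{Iterating the exact triangle}\label{sec:iterate}

\subsection{The twisted complex}
Proposition \ref{prop:MC} says that the $B_v$ and the band maps form a twisted complex. Hence $\bigoplus_vC_v$ is a chain complex, with differential
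\[
\partial x=\sum_{k\ge0}\ \sum_{v_0<\dots<v_k}\mu_{k+1}(x,f_{v_0v_1},\dots,f_{v_{k-1}v_k}),\qquad x\in C_{v_0},
\]
where the inner sum is over sequences of consecutive vertices. We lower the degree of $C_v$ by $|v|$, so that $\partial$ has grading $(-1,0)$. For a product of intervals $Q\subset\{0,1,2\}^n$, let $C(Q)=\bigoplus_{v\in Q}C_v$ be the corresponding subquotient complex.

\begin{prop}\label{prop:exact}
If $v_0<v_1<v_2$ differ at only one crossing, then $C(\{v_0,v_1,v_2\})$ is acyclic.
\end{prop}

We prove this in Section \ref{sec:exact}. Let $C=C(\{0,1\}^n)$, filtered by $|v|$. This is the filtered complex that gives Theorem \ref{thm:equiv}.

\begin{cor}\label{cor:total}
There is an $S$-linear quasi-isomorphism $C\to CFL^H(L)$.
\end{cor}

\begin{proof}
Let $Q_k=\{2\}^k\times\{0,1\}^{n-k}$. The complex $C(Q_k\cup Q_{k+1})$ is the cone of a chain map $C(Q_k)\to C(Q_{k+1})$. Filter it by the sum of the last $n-k-1$ coordinates. The associated graded complex is acyclic by Proposition \ref{prop:exact}, so the chain map is a quasi-isomorphism. Compose these $n$ maps, and apply Proposition \ref{prop:vertex} to $v=(2,\dots,2)$.
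\end{proof}

\subsection{The Khovanov chain complex}
Color $S^2\setminus D$ like a checkerboard, and direct each edge as the boundary of the adjacent black region. Call the basepoint at the head of an edge, for this direction, \emph{black}. At each crossing the two black basepoints are opposite each other. Hence black and non-black basepoints alternate along every circle of every complete resolution.

Let $X_e\in\{w_e,z_e\}$ be the variable of the black basepoint on $e$. Let $*$ be the edge that contains the distinguished point, and define elements of $S$ by
\[
H=w_*+z_*,\qquad U=w_*z_*=X_*(X_*+H).
\]
On $CFL^H(L)$, the element $X_e$ acts by one of the two variables of the component that contains $e$. Modulo $H$, this is the basepoint action $U_j^{1/2}$ of \cite{Nah25b}.

Suppose that $L_v$ is an unlink with $k$ components. The ring $\cR_k=\F[H,W_1,\dots,W_k]$ is free over $\F[U_1,\dots,U_k]$, where $U_j=W_jZ_j=W_j(W_j+H)$. So Proposition \ref{prop:vertex} and (F4) give an isomorphism of $S$-modules
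\begin{equation}\label{eq:unlink}
H_*(C_v)\cong\cR_k/(W_iZ_i+W_jZ_j)_{i,j}=\cA_k,
\end{equation}
where $X_j$ may be taken to be either $W_j$ or $Z_j$. For $v\in\{0,1\}^n$, take $X_j$ to be the variable of the black basepoints on the $j$th circle. This identifies the $E_1$ page of $C$ with $CKh^H(m(D))$ as a module over $\F[H,\{X_e\}]$.

\begin{prop}\label{prop:edges}
Under this identification, $d_1$ is the Khovanov differential.
\end{prop}

\begin{proof}
Let $v_0<v_1$ be an edge of $\{0,1\}^n$ in the direction of the crossing $c$. Let $v_2$ be obtained by putting $T_2$ at $c$, and let $M_i=H_*(C_{v_i})$. Proposition \ref{prop:exact} gives an exact triangle of homogeneous $S$-linear maps
\[
M_0\xrightarrow{F}M_1\longrightarrow M_2\longrightarrow M_0,
\]
in which $F$ is the component of $d_1$ along this edge. We must show that $F(1)$ is given by \eqref{eq:kh}. One of $L_{v_0},L_{v_1}$ has $k$ circles and the other has $k+1$. The link $L_{v_2}$ has a diagram with one crossing, and is an unlink with $k$ components. By \eqref{eq:unlink}, all three modules are free over $\F[H,U]$.

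If the edge is a merge, the ranks of $M_0,M_1,M_2$ are $2^{k+1},2^k,2^k$. Exactness forces $M_1\to M_2$ to have rank zero, so this map vanishes and $F$ is onto. Thus $F(1)$ is a homogeneous generator of $M_1$, and the only one is $1$.

If the edge is a split, let $p,q$ be the black basepoints at $c$. They lie on the two new circles of $L_{v_1}$, say the $i$th and the $j$th. In $L_{v_2}$ they are consecutive, so $x_p+x_q+H$ annihilates $M_2$. By exactness, the nonzero element $X_i+X_j+H\in M_1$ lies in the image of $F$, so it is a multiple of the homogeneous element $F(1)$. For degree reasons, $F(1)$ is then either $1$ or $X_i+X_j+H$. The first is impossible because $M_0$ has smaller rank than $M_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
The filtration on $C$ is finite and $S$-linear. So convergence and the first two properties follow from Corollary \ref{cor:total} and Proposition \ref{prop:edges}.

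At each vertex, \eqref{eq:unlink} matches our grading with $(q/2-h,\ q/2\bmod2)$ up to a shift. The edge maps are nonzero and have grading $(-1,0)$ in both senses, so the shift is the same at all vertices. The quasi-isomorphism of Corollary \ref{cor:total} is homogeneous. Finally, $d_k$ has grading $(-1,0)$ and raises $h$ by $k$. Thus it raises $q/2$ by $k-1$, and it vanishes unless $k-1$ is even.
\end{proof}

\subsection{The minus and hat versions}

\begin{proof}[Proof of Theorems \ref{thm:knot} and \ref{thm:main} and Corollary \ref{cor:BN}]
The modules $C_v$, $H_*(C_v)$ for $v\in\{0,1\}^n$, and $CFL^H(L)$ are all free over $\F[H,X_*]$. We use two consequences of the long exact sequence of $0\to M\xrightarrow{s}M\to M/sM\to0$. First, a quasi-isomorphism between complexes on which $s$ is injective remains a quasi-isomorphism modulo $s$. Second, if $s$ is injective on $M$ and on $H_*(M)$, then $H_*(M/sM)=H_*(M)/sH_*(M)$, naturally in $M$.

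Apply these with $s=H$, and then with $s=X_*^2$ or $s=X_*$. We find that the filtered complexes
\[
C/H,\qquad C/(H,X_*^2),\qquad C/(H,X_*)
\]
are quasi-isomorphic to $CFL'{}^-(L)$, $\widehat{CFL'}(L)$, $\widetilde{CFL'}(L)$, and that their $E_1$ pages are the complexes $CKh^-$, $\widehat{CKh}$, $\widetilde{CKh}$ of $m(D)$. The gradings and the module structures pass to these quotients. This proves Theorem \ref{thm:main}. For a knot, $\widetilde{CFL'}$ is $\cCFL/(W_1,Z_1)=\widehat{CFK}$, which gives Theorem \ref{thm:knot}. For Corollary \ref{cor:BN}, use $C/X_*$, and recall that setting either variable of $\cCFL(K)$ to zero gives a complex whose homology is $HFK^-(K)$.
\end{proof}

\begin{rem}
The trefoil gives a check on the orientation conventions. For the right-handed trefoil, the homology of $\cCFL$ is the ideal $(W,Z)\subset\F[W,Z]$. The homology of $CKh^H$ of the left-handed trefoil is $\F[W,Z]$ in homological degree $0$ and $\F[W,Z]/H$ in homological degree $-2$. These are the two graded pieces of the filtration $(H)\subset(W,Z)$. Without the mirror, the $H$-torsion would be in the highest homological degree, and would give a torsion submodule of $(W,Z)$.
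\end{rem}

\section{The band maps form an exact triangle}\label{sec:exact}

In this section we prove Proposition \ref{prop:exact}. The count is the same as in \cite[Section 4]{OS05} and \cite{Man07}.

Let $c$ be the crossing where $v_0,v_1,v_2$ differ. Extend $B_{v_0},B_{v_1},B_{v_2}$ to a sequence of objects $B_i=(\bbe_i,K_i)$, $i\in\Z$, in which $K_{i+3}=K_i$ and $\bbe_{i+3}$ is a new translate of $\bbe_i$. The Venn diagram and the definition of $K_i^c$ are symmetric under cyclic permutations of $0,1,2$. So the computations of Section \ref{sec:band} show that the elements $f_i=\by_0\otimes\Id+\by_1\otimes J_c\in\Hom(B_i,B_{i+1})$ are cycles with $\mu_2(f_i,f_{i+1})=0$, for all $i$.

\begin{lem}\label{lem:mu3}
We have $\mu_3(f_i,f_{i+1},f_{i+2})=\Theta^+\otimes\Id$.
\end{lem}

\begin{proof}
By symmetry we may take $i=0$. We first count the quadrilaterals with $P=0$ and output $\Theta^+$.

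In the cluster of $c$, the four circles are $\gamma_0,\gamma_1,\gamma_2$, and a translate $\gamma_0'$ of $\gamma_0$. Collapsing the thin bigons between $\gamma_0$ and $\gamma_0'$ turns the domain into a nonnegative triangular domain that misses the basepoints. As in Lemma \ref{lem:triangles}, this is a single empty triangle $T$. At $\theta^+\in\gamma_0\cap\gamma_0'$ there are two thin quadrants and two wide ones. The point $\theta^+$ is the input of the thin bigons and the output of our quadrilateral, so the total multiplicity of the wide quadrants exceeds that of the thin ones by $1$. One wide quadrant lies in a piece with a basepoint, and the other lies in an empty triangle. Hence $T$ is that triangle, and both thin quadrants have multiplicity zero. This determines the domain: it is $T$, with an extra convex corner at $\theta^+$. It is an embedded quadrilateral, so it has a holomorphic representative for exactly one conformal structure on the source, and that representative is unique. Its inputs $y_a,y_b,y_{b'}$ satisfy $a+b+b'=0$ in $\Z/2$.

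In every other cluster, the four circles are translates of each other and all the corners are $\theta^+$. There the differential that avoids the basepoints vanishes. So the number modulo $2$ of quadrilaterals with a prescribed generic conformal structure does not depend on that structure. Degenerating the source into two triangles shows that it is the coefficient of $\theta^+$ in $(\theta^+\cdot\theta^+)\cdot\theta^+$, which is $1$.

The total contribution is therefore $\Theta^+\otimes J_c^{a+b+b'}=\Theta^+\otimes\Id$. All the inputs have degree zero, so by Lemma \ref{lem:index} every term of $\mu_3(f_0,f_1,f_2)$ has the same degree as $\Theta^+$. Since $\Theta^+$ is the only generator of top degree, this rules out both other outputs and quadrilaterals with $P>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
On $CF(\bal,\bbe_i)\otimes K_i$, put $F_i=\mu_2(-,f_i)$ and $G_i=\mu_3(-,f_i,f_{i+1})$. By the $A_\infty$-relations, $F_i$ is a chain map and $G_i$ is a null-homotopy of $F_{i+1}F_i$. Moreover, $\mu_4(-,f_i,f_{i+1},f_{i+2})$ is a homotopy from $F_{i+2}G_i+G_{i+1}F_i$ to
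\[
\mu_2\bigl(-,\mu_3(f_i,f_{i+1},f_{i+2})\bigr)=\mu_2(-,\Theta^+)\otimes\Id,
\]
which is a homotopy equivalence by (F2). By (F5), the map $(G_0,F_1):\operatorname{Cone}(F_0)\to C_{v_2}$ is a quasi-isomorphism. Its cone is $C(\{v_0,v_1,v_2\})$.
\end{proof}

\end{document}
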